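\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\PP{\mathbf{P}}
\def\AA{\mathbf{A}}
\def\PGL{\mathop{\rm PGL}\nolimits}
\def\SL{\mathop{\rm SL}\nolimits}
\def\L{\mathop{\rm L}\nolimits}
\def\Aff{{\rm Aff}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Nm{\mathop{\rm Nm}\nolimits}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{center}
{\large {\bf Duality of the Fano correspondences, lifting of extensions with Galois group $\PGL_2(7)$, and Noether's problem for $\PGL_2(7)$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\section{Introduction}

The collineation group $G=\L_3(2)$ of the projective plane over $\F_2$ has index $2$ in the group $\Gamma\simeq\PGL_2(7)$ of its collineations and dualities. Mestre [8] used a $3$-$3$ correspondence to treat the Beckmann-Black problem and Noether's problem for $G$ over $\Q$. In this article we determine the moduli space of his correspondences up to duality, and we solve both problems over $\Q$ for the whole group $\Gamma$.

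\medskip

{\sc Definition.-} {\it Index the set $A$ of points and the set $B$ of lines of $P^2(\F_2)$ by $\Z/7\Z$, the point $i$ lying on the line $j$ when $i+j\in\{1,2,4\}$. For $x=(x_i)_{i\in A}$ put
$$L_0(X)=\sum_{s=1,2,4}(x_0-x_{3s})(x_{5s}-x_{6s})(X-x_{2s})(X-x_{4s}),$$
and define $L_j$ by subtracting $j$ from all the indices. The polynomial $L_j$ has degree $1$; let $y_j$ be its root. We call $y=(y_j)_{j\in B}$ the dual of $x$.}

\medskip

This is the map of [8, Proposition 1]. It commutes with homographies, it is compatible with the actions of $G$ on $A$ and $B$, and it is an involution $\tau$. Thus $\Gamma=\la G,\tau\ra$ acts on the field $K=\Q((x_i)_{i\in A})$, and on the subfields $K_1$ and $K_0$ of invariants of the affine group $\Aff$ and of $\PGL_2$. Theorem 3 of [8] says that $K^G$ is purely transcendental over $\Q$. Our main result is the following.

\medskip

{\sc Theorem 1.-} {\it The fields $K^\Gamma$, $K_1^\Gamma$ and $K_0^\Gamma$ are purely transcendental over $\Q$, of degrees $7$, $5$ and $4$.}

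\medskip

Although $\tau$ is not linear, it becomes so in suitable coordinates. Let $V$ be the unique faithful representation of $\Gamma$ of dimension $6$ over $\Q$. Over $\Q(\sqrt{-7})$, its restriction to $G$ is the sum of the two irreducible representations of dimension $3$.

\medskip

{\sc Theorem 1'.-} {\it There is a $\Gamma$-isomorphism $K_1\simeq\Q(\PP(V))$, and $K=K_1(t_1,t_2)$ with $t_1,t_2$ fixed by $\Gamma$. Hence the action of $\Gamma$ on $K$ is isomorphic to its linear action on $\Q(V\oplus\Q)$.}

\medskip

These theorems have two consequences.

\bigskip

\begin{center}
I. {\sc The Beckmann-Black problem}
\end{center}

The question ([1], [2]) is whether a given Galois extension of $k$ is a specialization of a regular Galois extension of $k(T)$ with the same group. In [8] it is answered for $G$ and the splitting field of a sufficiently general polynomial. For $\Gamma$ we need no genericity assumption, and we can prescribe several fibres.

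\medskip

{\sc Theorem 2.-} {\it Let $k$ be a field of characteristic $0$, let $t_1,\ldots,t_n$ be distinct elements of $k$, and let $M_1,\ldots,M_n$ be Galois $k$-algebras with group $\Gamma$. There is a $k$-regular Galois extension of $k(T)$ with group $\Gamma$, unramified at the $t_i$, whose specialization at $t_i$ is $M_i$ for every $i$.}

\bigskip

\begin{center}
II. {\sc Noether's problem}
\end{center}

{\sc Theorem 3.-} {\it a) The fields $\Q(V)^\Gamma$ and $\Q((z_g)_{g\in\Gamma})^\Gamma$ are purely transcendental over $\Q$. In particular, Noether's problem for $\PGL_2(7)$ has a positive answer over every field of characteristic $0$.

b) The group $\PGL_2(7)$ has a generic polynomial over $\Q$, of degree $8$, with four parameters.

c) For the action on the $14$ points and lines, $\Q(z_1,\ldots,z_{14})^\Gamma$ is purely transcendental over $\Q$. For the action on $P^1(\F_7)$, the field $\Q(z_1,\ldots,z_8)^\Gamma$ becomes purely transcendental after adjoining two indeterminates.}

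\medskip

{\sc Remarks.-} 1) Since [8], the transitive groups of degree $7$ have been studied by Kang and Wang [5], and those of degree $8$ by Wang and Zhou [11]. The latter prove rationality over $\C$ for all transitive subgroups of $S_8$ except $A_8$ and $\PGL_2(7)$, which they leave open. Scavia, Tschinkel and Zhang [10] have just settled all the alternating groups, over all fields. With Theorem 3, the field of invariants of every transitive group of degree $8$ is therefore stably rational over $\C$. To our knowledge, stable rationality for $\PGL_2(7)$ was not known even over $\C$.

2) We do not know whether the two extra indeterminates in c) can be removed, and we do not treat positive characteristic.

3) Besides the correspondences and pencils of [8], we borrow two classical constructions. One is the kernel map of a linear system of alternating forms, which goes back to Fano (see [3]). The other is the treatment of a cubic with three conjugate double points (see [4]). The deduction of lifting theorems from rationality is an idea of Saltman [9] and Black [2].

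\medskip

We often use the {\it no-name lemma}: if $\Gamma$ acts faithfully on an irreducible variety, a $\Gamma$-vector bundle of rank $m$ over it is $\Gamma$-birational to its product with $\AA^m$, the action on $\AA^m$ being trivial.

\section{The projective plane $A$ and the proof of Theorem $1'$}

In this section $s$ runs over $\{1,2,4\}$. The lines through $i$ are the sets $\{i,i+s,i+3s\}$. As in [8], put
$$u_i=\sum_s x_{i+s}x_{i+3s}(x_{i+4s}+x_{i+5s}-x_{i+2s}-x_{i+6s}).$$
Up to sign, $u_i$ is the determinant of the three quadratics $(X-x_{i+s})(X-x_{i+3s})$. So it is an $\SL_2$-invariant, of degree $1$ in each variable other than $x_i$. The group $G$ permutes the $u_i$ up to sign, and likewise the $L_j$. The stabilizer $G_j\simeq S_4$ of the line $j$ multiplies $L_j$ by the signature.

Let $W=\Q^7$, with coordinates $e_i$. Put $u=(u_i)$ and $u'=(u_ix_i)$, and let $\Pi(x)\subset W$ be the plane they span. The homography $x_i\mapsto(ax_i+b)/(cx_i+d)$ replaces $(u,u')$ by a multiple of $(cu'+du,\,au'+bu)$. Define
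$$f_j=\tfrac12(-e_{-j}+e_{3-j}+e_{5-j}+e_{6-j}),$$
$$\omega_{i,s}=e_{i+s}\wedge e_{i+3s}+f_{j+s}\wedge f_{j+3s}\qquad(j=s-i).$$
Let $\zeta$ be a primitive $7$-th root of unity and $\gamma=\zeta+\zeta^2+\zeta^4$. Let $(\ell_n)$ be the basis dual to the vectors $\varepsilon_n=(\zeta^{ni})_i$.

\medskip

{\sc Lemma 1.-} {\it a) We have $f_j(u)X-f_j(u')=L_j(X)$.

b) The $21$ forms $\omega_{i,s}$ vanish on $\Pi(x)$.

c) They span a space $V$ of dimension $6$. Over $\Q(\zeta)$ it has the basis $\Omega_1,\ldots,\Omega_6$, where
$$\Omega_1=\ell_2\wedge \ell_6-\bar\gamma^{-1}\ell_0\wedge \ell_1+\gamma^{-2}\ell_3\wedge \ell_5,$$
and $\Omega_n$ is obtained by multiplying the indices by $n$ and replacing $\zeta$ by $\zeta^n$.}

\medskip

{\it Proof.} The maps $i\mapsto i+1$ and $i\mapsto2i$ permute all these objects without signs. So we may take $j=0$ in a), and $(i,s)=(0,1)$ in b).

a) Both sides are linear covariants of degree $1$ in each $x_i$, so it suffices to compare the coefficients of $X$. Expanding gives
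$$-u_0+u_3+u_5+u_6=2\sum_s x_s(x_0-x_{3s})(x_{5s}-x_{6s}),$$
as required.

b) By $\SL_2$-invariance we may take $x_0=\infty$ (that is, keep the leading coefficients in $x_0$), and
$$(x_1,x_3)=(z_1,-z_1),\quad (x_2,x_6)=(m_2+z_2,m_2-z_2),\quad (x_4,x_5)=(m_3+z_3,m_3-z_3).$$
Put $\rho=m_2z_3+z_1z_2$ and $\rho'=m_3z_2+z_1z_3$. Then
$$\begin{array}{ll}
u_1=-2(\rho+\rho'),& L_2=-4z_1z_3(X-m_2)+2z_2(z_1^2+z_3^2-m_3^2),\\[2pt]
u_3=2(\rho-\rho'),& L_4=-4z_1z_2(X-m_3)+2z_3(z_1^2+z_2^2-m_2^2).
\end{array}$$
The values of $e_1\wedge e_3$ and $f_2\wedge f_4$ on $(u,u')$ are thus $8z_1(\rho^2-\rho'^2)$ and its opposite.

c) We have $e_i=\sum\zeta^{ni}\ell_n$ and $f_j=\sum\theta_n\zeta^{-nj}\ell_n$, with $\theta_0=1$ and $\theta_s=\theta_{-s}^{-1}=\gamma/\bar\gamma$. Put $z=\zeta^s$. The coefficient of $\ell_m\wedge\ell_n$ in $\omega_{i,s}$ is
$$\zeta^{(m+n)i}\left[z^{m+3n}-z^{3m+n}+\theta_m\theta_n(z^{5m+3n}-z^{3m+5n})\right].$$
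The bracket vanishes when $m+n=0$. For $(m,n)=(2,6),(0,1),(3,5)$ it equals $(1-z)(1-z^5)$ times $1$, $-\bar\gamma^{-1}$, $\gamma^{-2}$ respectively. By Galois conjugation,
$$\omega_{i,s}=\sum_{n\neq0}\zeta^{ni}(1-z^n)(1-z^{5n})\,\Omega_n,$$
which proves c). \hfill$\square$

\medskip

We now prove Theorem $1'$. Let $\mathcal Q\subset\PP(W)$ be the closure of the image of $x\mapsto[u]$. For $x_i=\zeta^{2i}$ we find $u_0=2(\gamma-\bar\gamma)\neq0$ and $\Pi(x)=\la\varepsilon_1,\varepsilon_6\ra$. So $\mathcal Q$ contains $[\varepsilon_1]$ and its conjugates. Moreover $\sum u_i\neq0$, because the monomial $x_1x_3x_4$ occurs in exactly three of the $u_i$, with coefficients $\pm1$. Hence $\mathcal Q$ spans $\PP(W)$.

The signed permutations of the $u_i$ therefore define a linear action of $G$ on $W$ which permutes both the $\pm e_i$ and the $\pm f_j$. An element of $G$ sends the two terms of a form $\omega_{i,s}$ to the two terms of another, up to two signs. These signs are equal by b), so $V$ is stable under $G$. The linear involution exchanging $e_i$ and $f_i$ for all $i$ also preserves $V$; call it $\tau_W$.

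For $[u]\in\mathcal Q$, consider the contraction $V\to W^*$, $\omega\mapsto\omega(u,\cdot)$. By b), its rank is at most $5$. For $u=\varepsilon_1$ it kills $\Omega_2$, which has rank $6$, and it sends $\Omega_1,\Omega_3,\Omega_4,\Omega_5,\Omega_6$ to nonzero multiples of $\ell_0,\ell_2,\ell_3,\ell_4,\ell_5$. So for general $x$:

(i) the kernel of the contraction is spanned by a form $\omega(x)$ of rank $6$, whose kernel is the line $[u]$;

(ii) $\Pi(x)$ is the set of vectors orthogonal to $u$ for all the forms of $V$.

Thus $[\omega(x)]$ determines $[u]$ and $\Pi(x)$. These determine the $x_i=u'_i/u_i$ up to an affine transformation. The map $\AA^7/\Aff\to\PP(V)$, $x\mapsto[\omega(x)]$, is therefore generically injective. It is birational, both sides having dimension $5$.

It follows that $\mathcal Q$ is the closure of the set of kernels of general forms of $V$. Also, $x\mapsto[u:u']$ identifies $\AA^7$ birationally with the rank $2$ bundle ${\rm Hom}([u],\Pi)$ over $\mathcal Q$, where $\Pi$ is given by (ii). This description is stable under $\tau_W$, which by a) induces the map $\tau:x\mapsto y$.

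Since $\mathcal Q$ is irreducible and spans, a linear map inducing the identity on it is scalar. As $G$ is perfect, $G$ and $\tau_W$ therefore define linear actions of $\Gamma$ on $W$ and on $V$, for which the maps above are equivariant. The action on $K_0$, and hence on $\PP(V)$, is faithful, because $G$ acts nontrivially and is the only minimal normal subgroup of $\Gamma$. So $V$ is the representation of the introduction, and the no-name lemma finishes the proof. \hfill$\square$

\section{The correspondences}

Put $P=\prod(X-x_i)$ and $P^*=\prod(Y-y_j)$. We use the following results of [8] (Theorems $1''$ and 2, Propositions 1 and 2, and the end of Section 4).

\medskip

(M1) {\it There are $F,H\in K[X,Y]$, of bidegrees $3$-$3$ and $4$-$4$, such that $F(x_i,y_j)=0$ exactly when $i\in j$, and $H(x_i,y_j)=0$ exactly when $i\notin j$.}

(M2) {\it One has $FH=P(X)Q^*(Y)-Q(X)P^*(Y)$, where $\deg Q^*\leq7$, and $Q$ is separable, of degree $6$ and prime to $P$.}

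(M3) {\it The Galois group of $P-TQ$ over $K(T)$ is isomorphic to $G$. The cover $T=P/Q$ has six branch points, each of type $2^2$.}

\medskip

Let $\alpha_i,\beta_j\in K[[T]]$ be the roots of $P-TQ$ and $P^*-TQ^*$ with constant terms $x_i$ and $y_j$. By (M1) and (M2), $F(\alpha_i,\beta_j)=0$ exactly when $i\in j$. So the $\beta_j$ lie in the splitting field of $P-TQ$, and the Galois group acts on the $\alpha_i$ and $\beta_j$ as $G$ acts on $A$ and $B$.

Let $C$ be the smooth projective curve with this function field. It is geometrically irreducible, since $G$ is simple. The quotients of $C$ by the stabilizers of $i$ and of $j$ are projective lines, with coordinates $\alpha_i$ and $\beta_j$. As $G$ is transitive on flags, the curve $F=0$ is geometrically irreducible. Two curves of bidegree $3$-$3$ have intersection number $18<21$, so $F$ is, up to a scalar, the only form of this bidegree vanishing on the $21$ flags $(x_i,y_j)$. We write it $F_x$.

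Let $Z\subset\PP^{15}$ be the closure of the image of $x\mapsto[F_x]$. By uniqueness, this map is $G$-invariant. It is also equivariant for
$$O=\PGL_2\times\la\tau\ra,$$
where $\PGL_2$ acts on $X$ and $Y$ simultaneously and $\tau$ exchanges them. Part a) below is stated without proof in [8].

\medskip

{\sc Proposition 1.-} {\it a) The dual of $(\alpha_i)$ is $(\beta_j)$.

b) The geometric generic fibre of $(\PP^1)^7/G\to Z$ is birational to the $T$-line $C/G$. In particular $\dim Z=6$.

c) Let $h$ be a $\Gamma$-invariant form of degree $d$ on $W$, not zero on $\mathcal Q$. The divisor cut by $h$ on $C$, through the morphism $[u(\alpha)]:C\to\PP(W)$, is the inverse image of a divisor of degree $d$ on the $T$-line.}

\medskip

{\it Proof.} a) The polar divisor $\Delta$ of $T$ on $C$ consists of $168$ simple points. At each of them exactly one $\alpha_i$ has a pole, and this pole is simple. The two coefficients of $L_j$ are multilinear in the $\alpha_i$, so they are sections of $\mathcal O(\Delta)$.

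Each of the $21$ involutions of $G$ fixes $6\cdot84/21=24$ points of $C$. Both coefficients change sign under the six transpositions of $G_j\simeq S_4$, so they vanish at the $144$ corresponding fixed points. Their quotient $y_j(\alpha)$ therefore has degree at most $168-144=24$ on $C$. Being $G_j$-invariant, it is a rational function of $\beta_j$ of degree at most $1$, and by conjugation this function is the same for all $j$. Setting $T=0$ shows that it fixes the seven $y_j$, so it is the identity.

b) By a) and uniqueness, $F_\alpha$ is proportional to $F_x$. So the fibre of $(\PP^1)^7\to Z$ through $x$ contains $\alpha(C)$, which is birational to $C$. Conversely, let $x'$ be a general point of a component of this fibre. Then $F$ and $x'_0$ determine the three lines through the point $0$, hence all the points and all the lines. So they determine $x'$ up to $G$. All the components have the same dimension, so $x'_0$ is not constant on the component. Hence $x'_0=\alpha_0(c)$ for a general $c\in C$, and $x'\in\alpha(C)$.

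c) Since $\beta_j$ has degree exactly $24$, the section $f_j(u)$ of $\mathcal O(\Delta)$ vanishes only at the $144$ points above and at the poles of $\beta_j$. A given point of $C$ is one of these $144$ points for at most two values of $j$, and is a pole of at most two of the $\beta_j$. So the sections $f_j(u)$ have no common zero. Now $h(u)$ is a $G$-invariant section of $\mathcal O(d\Delta)$, that is, a binary form of degree $d$ on the $T$-line. \hfill$\square$

\medskip

Each branch point gives a normal form for $F$. (Malle [7] has an explicit family of covers with group $G$ and the same number of moduli. Here we need the correspondence itself, with $X$ and $Y$ on the same line.) Let $\mathcal Y$ be the irreducible threefold defined by $\kappa\neq0$ and
\begin{equation}\label{Y}
a^2=p^2/\kappa+2p+1,\qquad b^2=r^2+2r+\kappa.
\end{equation}
Put $A_0=X^2-2aX+2p+1$ and $B_0=Y^2+2bY+2r+\kappa$.

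\medskip

{\sc Proposition 2.-} {\it Let $F$ be a geometric generic point of $Z$, and $t$ one of its six branch points. There is a homography, sending to $\infty$ a point of the $X$-line above $t$, which transforms $F$ into a multiple of
\begin{equation}\label{NF}
\begin{split}
&(X^2-1)\,B_0\,\big(\kappa(X-a)+pY\big)-(Y^2-\kappa)\,A_0\,\big(Y+b+rX\big)\\
&\qquad+(X^2-1)(Y^2-\kappa)\big(r(X-a)-p(Y+b)\big),
\end{split}
\end{equation}
with $(\kappa,p,r,a,b)\in\mathcal Y$.}

\medskip

{\it Proof.} At a point of $C$ above $t$, the inertia group is generated by a transvection. The $\alpha_i$ take five values there: one for the centre, one for each of the two other points of the axis, and two double values. Send the centre to $\infty$ and the double values to $\pm1$. The $\beta_j$ take five values in the dual way. We compute three of them by Proposition 1 a).

Suppose that the line $0$ is the axis and the point $1$ is the centre. Setting $x_0=x_3=1$ and $x_5=x_6=-1$ gives $L_0=4(x_2-x_4)(X-x_1)$. So the axis has the same value as the centre, namely $\infty$.

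Suppose instead that the centre is $0$ and the axis is $\{0,1,3\}$. Setting $x_0=\infty$, $x_2=x_6=1$ and $x_4=x_5=-1$ gives $L_0=2(x_3-x_1)X+2(1-x_1x_3)$. So the double line through $x_1$ has the value
\begin{equation}\label{rule}
y=(1-x_1x_3)/(x_1-x_3).
\end{equation}
The two double lines therefore have opposite values, the roots of $Y^2-\kappa$ for some $\kappa\neq0$.

From now on let $x=\pm1$ and $y=\pm\sqrt\kappa$. Write $a-py/\kappa$ for the point of the axis on the double line $y$, and $-b-rx$ for the line joining the centre to the double point $x$. Then (\ref{rule}) is the first equation of (\ref{Y}). Since $\tau$ is an involution, the dual formula holds too. It reads $x=(\kappa-b^2+r^2)/(-2rx)$, which is the second equation.

The incidences now give the following proportionalities:
$$\begin{array}{ll}
F(X,\infty)\sim A_0,&F(\infty,Y)\sim B_0,\\[2pt]
F(X,y)\sim(X^2-1)(X-a+py/\kappa),&F(x,Y)\sim(Y^2-\kappa)(Y+b+rx),\\[2pt]
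F(X,-b-rx)\sim(X-x)^2,&F(a-py/\kappa,Y)\sim(Y-y)^2.
\end{array}$$
The form (\ref{NF}) also satisfies them. This is clear for the first two rows. For the last row, its two restrictions are multiples of
$$(X-x)\big[(X+x)(X-a+px)-A_0\big],\qquad (Y-y)\big[B_0-(Y+y)(Y+b+ry/\kappa)\big].$$
The two brackets have degree at most $1$, and vanish at $X=x$ and $Y=y$ respectively.

So on each of these ten lines of $\PP^1\times\PP^1$, the form (\ref{NF}) is a constant times $F$. Two lines that meet outside $F=0$ have the same constant. This links successively $X=\infty$, the lines $Y=y$, the lines $X=a-py/\kappa$, the lines $Y=-b-rx$, the lines $X=x$, and $Y=\infty$. All ten constants are thus equal. A form of degree $3$ in $Y$ that vanishes for five values of $Y$ is zero, and the result follows. \hfill$\square$

\medskip

Since $\dim Z=6=\dim(\PGL_2\times\mathcal Y)$, the variety $Z$ is the closure of the union of the $\PGL_2$-orbits of the forms (\ref{NF}).

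\section{Proof of Theorem $1$}

We first compute $\Q(Z)^O$, and then prove that $\Q(Z\times\PP^1)^O$ is rational.

Write a binary quadratic $q_2X^2+2q_1X+q_0$ as $q=(q_2,q_1,q_0)$, and put $\la q,q\ra=q_1^2-q_0q_2$. The group $\SL_2$ acts through $\PGL_2$ on the quadratics and on the forms $F=\sum F_{ij}X^iY^j$. Let $\tau$ act by $q\mapsto-q$ and $F\mapsto-F(Y,X)$. Then $O$ is the orthogonal group of $\la\ ,\ \ra$, and $\PP^1$ is the conic of isotropic lines.

Put $\Phi_{ij}=F_{ij}-F_{ji}$ and $\Psi_{ij}=F_{ij}+F_{ji}$. We use three covariants of $F$ under $O$. Contraction with $(F(X,Y)-F(Y,X))/(X-Y)$ gives a self-adjoint operator on quadratics,
$$S=\begin{pmatrix}\Phi_{30}&-\Phi_{31}&\Phi_{32}\\ \frac12\Phi_{20}&-\frac12(\Phi_{30}+\Phi_{21})&\frac12\Phi_{31}\\ \Phi_{10}&-\Phi_{20}&\Phi_{30}\end{pmatrix}.$$
Its characteristic polynomial is $t^3-(\Tr S)t^2-2wt-\det S$, where
$$2w=\Phi_{32}\Phi_{10}-\Phi_{31}\Phi_{20}+\Phi_{30}\Phi_{21}.$$
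The Clebsch-Gordan component of $F$ of order $2$ is the quadratic
$$\tilde v=\big(3\Psi_{31}-2F_{22},\ \tfrac12(9\Psi_{30}-\Psi_{21}),\ 3\Psi_{20}-2F_{11}\big).$$
Finally, there is the standard invariant
\begin{align*}
J={}&9(F_{33}F_{00}-F_{30}F_{03})+F_{22}F_{11}-F_{21}F_{12}\\
&+3(F_{31}F_{02}+F_{13}F_{20}-F_{32}F_{01}-F_{23}F_{10}).
\end{align*}

The coefficients of the normal form (\ref{NF}) are
$$\begin{array}{ll}
F_{33}=0,&F_{00}=\kappa(pb+ar+\kappa a+b),\\
F_{32}=\kappa,&F_{23}=-1,\\
F_{31}=2\kappa b,&F_{13}=2a,\\
F_{30}=\kappa(\kappa+2r),&F_{03}=-1-2p,\\
F_{22}=pb+ar-\kappa a-b,&F_{11}=-2\kappa(a+b),\\
F_{21}=\kappa+2\kappa p+2pr-2\kappa ab,&F_{12}=-\kappa-2r-2pr+2ab,\\
F_{20}=\kappa(pb-3ar-\kappa a+b),&F_{02}=ar-3pb+\kappa a-b,\\
F_{10}=\kappa(2pr-2ab-\kappa),&F_{01}=\kappa+2\kappa ab-2pr.
\end{array}$$
Put $\delta=\kappa-1$ and $m=ab$, and define on $\mathcal Y$
\begin{align*}
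D&=\delta^2,\qquad N=pr,\qquad E=(\kappa+1)m+(3-\kappa)p+(3\kappa-1)r+2\kappa,\\
v&=\big(2(a+\kappa b),\ 2(\kappa r-p)+\tfrac32(\kappa^2-1),\ \delta(pb-ar)+\kappa(3-\kappa)a+(3\kappa-1)b\big),\\
v'&=\big(-F_{22},\ \tfrac12(\delta m+(3\kappa+1)r-(\kappa+3)p),\ -3pb-3\kappa ar-\kappa(a+b)\big),\\
n&=v-2v'.
\end{align*}

{\sc Lemma 2.-} {\it On $\mathcal Y$ we have
\begin{equation}\label{w}
\begin{split}
w={}&m\big(\delta(\kappa r-p)-2\kappa(\kappa+1)\big)+\delta\,(p^2+Np/\kappa-\kappa r^2-\kappa Nr)\\
&+(3\delta^2-4\kappa)N+\kappa(1-5\kappa)p+\kappa(\kappa-5)r-\tfrac12\kappa(\delta^2+8\kappa),
\end{split}
\end{equation}
and
\begin{gather*}
\tilde v=3v+2v',\qquad (S-\tfrac32D)\,n=(E+2N-2D)\,v,\\
\Tr S=E-2N+\tfrac32D,\qquad J=-4N(E-2N),\\
\det S=-3Dw-\tfrac12D(D+E+2N)(D+E-4N),\\
\la v,v\ra=2w+2DE-10DN+\tfrac94D^2,\\
2\la v,v'\ra=2w+E^2-4N^2+\tfrac32DE-6DN,\\
4\la v',v'\ra=(E+2N)(E-14N)+24DN.
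\end{gather*}}

{\it Proof.} Substitute the table of the $F_{ij}$, eliminate $a^2$ and $b^2$ by (\ref{Y}), and compare the coefficients of $1$, $a$, $b$ and $ab$. \hfill$\square$

\medskip

For example, at $(\kappa,p,r,a,b)=(3,6,-\frac12,5,\frac32)$ one finds $(D,N,E,w)=(4,-3,32,-534)$, $v=(19,-3,35)$, $v'=(10,-13,-24)$, $J=456$ and $\det S=3528$.

The homography $X\mapsto-X$ acts on the normal forms by $(a,b)\mapsto(-a,-b)$. So restriction to normal forms embeds $\Q(Z)^O$ in the field $\Lambda=\Q(\kappa,p,r,m)$. Put $N_0=N/D$, $E_0=E/D$ and $w_0=w/D^2$.

\medskip

{\sc Lemma 3.-} {\it The functions $N_0,E_0,w_0$ are algebraically independent, and $[\Lambda:\Q(N_0,E_0,w_0)]\leq12$.}

\medskip

{\it Proof.} Write $p=\delta\xi$ and $r=\delta\eta$, so that $\eta=N_0/\xi$, and use the definition of $E$ to eliminate $m$. The irreducible equation $m^2=(p^2/\kappa+2p+1)(r^2+2r+\kappa)$ becomes $\Theta=0$, where
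\begin{align*}
\Theta={}&8\delta(\xi^2-\kappa\eta^2)+2\xi\big(\kappa(\kappa+5)+\delta(\kappa+1)^2N_0/\kappa+\delta(3-\kappa)E_0\big)\\
&+2\eta\big(-5\kappa-1+\delta(\kappa+1)^2N_0+\delta(3\kappa-1)E_0\big)\\
&+\kappa+\delta^2(\kappa+1)^2N_0^2/\kappa+(10\kappa^2-12\kappa+10)N_0-\delta^2E_0^2+4\kappa E_0.
\end{align*}
So $N_0$ and $E_0$ are algebraically independent, and $\Lambda$ is the function field of a curve over $\Q(N_0,E_0)$, of degree $4$ over the $\kappa$-line. We bound the poles of $w_0=w/\delta^4$ on this curve. If $\kappa\neq0,1,\infty$, then $\xi$, $\eta$ and $m^2$ are finite, so there is no pole.

At $\kappa=0$, the coefficients of $\xi^2,\xi,1,\xi^{-1},\xi^{-2}$ in $\Theta$ have valuations $0$, $-1$, $-1$, $0$, $1$. The four roots $\xi$ therefore have valuations $-1,0,1,1$. For the first, (\ref{w}) shows that $w$ has a pole of order at most $2$. For the second, the term $Np/\kappa$ gives a simple pole, so $w_0$ is not constant. For the last two, $\kappa r$ and $m-r$ are finite, and $w$ is $\delta\kappa r(m-r)$ plus finite terms. The total order of the poles above $\kappa=0$ is thus at most $3$.

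The same bound holds above $\kappa=\infty$, because the automorphism
$$(\kappa,p,r,m)\mapsto(1/\kappa,\ r/\kappa,\ p/\kappa,\ m/\kappa)$$
of $\Lambda$ fixes $N_0$, $E_0$ and $w_0$.

At $\kappa=1$, the four roots have valuations $-1,1,0,0$ with respect to $\delta$. The first is a Laurent series in $\delta$, along which $(p,r,m)$ tends to $(-\frac32,0,\frac12)$. There $w$ vanishes by (\ref{w}), so $w_0$ has a pole of order at most $3$. The second root is symmetric to the first. For the last two, $\xi$ and $\eta$ are units. Using the definition of $E$, rewrite (\ref{w}) as
\begin{align*}
w/\delta^2={}&m(\kappa\eta-\xi)+7\kappa(\eta-\xi)-2\kappa E_0-\kappa/2+(3\delta^2-4\kappa)N_0\\
&+\delta(\xi^2-\kappa\eta^2)+\delta^2N_0(\xi/\kappa-\kappa\eta).
\end{align*}
Modulo $\delta^2$ we have $m\equiv-1-\delta(\frac12+\xi+\eta)$, whence
$$w/\delta^2\equiv-\tfrac12\big(1-\delta(\xi+\eta)\big)\,\Theta\pmod{\delta^2}.$$
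As $\Theta=0$, these two roots give no pole. So $w_0$ has degree at most $3+3+3+3=12$. \hfill$\square$

\medskip

{\sc Lemma 4.-} {\it The quantities $D,N,E$ (resp. $v,n$) are the restrictions to normal forms of rational $O$-invariants (resp. $O$-covariants) on the cone over $Z$, homogeneous of degree $1$ and defined over $\Q$.}

\medskip

{\it Proof.} Write a generic point $F$ of the cone as $\rho\,gF_0$, with $\rho$ a scalar, $g\in O$ and $F_0$ a normal form. Attach to $F$ the values of $D,N,E$ at $F_0$ multiplied by $\rho$, and the values of $v,n$ transformed by $\rho g$. The identities of Lemma 2 other than (\ref{w}) remain true. By Galois theory, it suffices to show that these values do not depend on the choices.

By Lemma 2, the invariant $I=\la\tilde v,\tilde v\ra-30w$ is given by
$$I=7E^2-12NE-52N^2+27DE-102DN+\tfrac{81}4D^2.$$
The common zeros of $\Tr S$ and $J$ are $(D:N:E)=(2:0:-3)$ and $(0:1:2)$, and $I$ vanishes at neither. So for every choice, $D,N,E$ are algebraic over $\Q(\Tr S,J,I)$. By Lemma 3, $w$ is transcendental over this field. Comparing the formula for $\det S$ for two choices, we see that they give the same $D$. Then $\Tr S$ determines $E-2N$, and $J$ determines $N$.

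Finally, put $S'=S-\frac32D$. From $\tilde v=4v-n$ we get
$$\big(4S'-(E+2N-2D)\big)\,v=S'\tilde v.$$
The operator on the left is invertible, since $w$ enters the characteristic polynomial of $S'$ only through the term $-2wt$. So $v$, and then $n$, are determined by $F$. \hfill$\square$

\medskip

From now on we normalize $F$ by $D=1$. Put
$$R=4S-6,\qquad c=4(E+2N)-5,\qquad \lambda=c-3,\qquad \nu=16N,$$
$$h_0=16\la n,n\ra,\qquad h_1=16\la n,v\ra,\qquad h_2=16\la v,v\ra.$$
Then $\Q(N_0,E_0,w_0)=\Q(c,\nu,h_2)$. Let $\chi=t^3-\sigma_1t^2+\sigma_2t-\sigma_3$ be the characteristic polynomial of $R$. Lemma 2 gives $Rn=\lambda v$ and
\begin{equation}\label{lin}
\begin{gathered}
h_1=c\nu-c^2-8c+21,\qquad h_0=-h_2+(4-2c)\nu-c^2-6c+67,\\
\sigma_1=c-7-\nu,\qquad \sigma_2=-h_2-2\nu-4c+52,\qquad \sigma_3=\lambda(3\nu-2c-6).
\end{gathered}
\end{equation}
The essential point is that, over $k=\Q(c)$, all these quantities are affine functions of $(\nu,h_2)$.

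For a polynomial $g(t)$, put $\mu(g)=16\la n,g(R)n\ra$. The linear form $\mu$ vanishes on the multiples of $\chi$, and $\mu(t^i)=\lambda^ih_i$ for $i=0,1,2$. Up to the factor $16$, the Gram matrix of the vectors $n$, $Rn$, $(R^2-\sigma_1R)n$ is therefore
\begin{equation}\label{gram}
\begin{pmatrix}h_0&\lambda h_1&m_1\\ \lambda h_1&\lambda^2h_2&m_2\\ m_1&m_2&m_3\end{pmatrix},\qquad
\begin{array}{l}
m_1=\lambda^2h_2-\lambda\sigma_1h_1,\\
m_2=\sigma_3h_0-\lambda\sigma_2h_1,\\
m_3=\lambda\sigma_3h_1-\lambda^2\sigma_2h_2-\sigma_1m_2.
\end{array}
\end{equation}

\medskip

{\sc Proposition 3.-} {\it The group $O$ acts generically freely on $Z$, and $\Q(Z)^O=\Q(c,\nu,h_2)$.}

\medskip

{\it Proof.} As a polynomial in $h_2$, the determinant of (\ref{gram}) has leading term $-\lambda^4h_2^4$. So the three vectors form a basis. An element of $O$ fixing $[F]$ fixes the normalized form $F$, hence this basis, and it is the identity.

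Apply Proposition 2 to the six branch points of a generic $F$, and to the six of $\tau F$. The twelve resulting normal forms are distinct, even up to $X\mapsto-X$. Indeed, by freeness, two equal normal forms are obtained from $F$ by the same element of $O$, and the point sent to $\infty$ determines the branch point. Hence $[\Lambda:\Q(Z)^O]\geq12$. By Lemma 4, $\Q(Z)^O$ contains $\Q(c,\nu,h_2)$, and Lemma 3 gives equality. \hfill$\square$

\medskip

{\sc Proposition 4.-} {\it The field $\Q(Z\times\PP^1)^O$ is purely transcendental over $\Q$, of degree $4$.}

\medskip

{\it Proof.} Write an isotropic line in the covariant basis above. By Proposition 3, our field is the function field of the conic (\ref{gram}) over $k(\nu,h_2)$. So it is the function field over $k$ of the hypersurface
$$\mu(g^2)=0,\qquad g=t^2+(g_1-\sigma_1)t+g_0,$$
in the affine space with coordinates $(g_0,g_1,\nu,h_2)$. By (\ref{lin}) and (\ref{gram}), this hypersurface is an irreducible cubic threefold.

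We show that it has three conjugate singular points. Let $k'=k(\varphi)$ be the cubic field defined by $\varphi^3-3\varphi^2-3\varphi=c$, and take
$$\nu=\frac{(\varphi-1)^3(\varphi-3)}{\varphi},\qquad h_2=-\frac{3(\varphi^2-2\varphi-1)^2(\varphi-4)}{\varphi}.$$
Substituting in (\ref{lin}) gives
$$h_1=\varphi h_2,\qquad h_0=\varphi^2h_2,\qquad \chi=(t-t_1)(t-t_2)^2,$$
where $t_1=\lambda/\varphi$ and $t_2=\varphi^2-6\varphi+3$. For these values, $\mu$ is $h_0$ times evaluation at $t_1$. Choose $g_0,g_1$ so that $g=(t-t_1)(t-t_2)$. The equation of the cubic can also be written
$$\mu\big(g^2-(t-t_1)\chi\big)=0.$$
At the chosen point the argument of $\mu$ is the zero polynomial, and its differential $2g\,dg-(t-t_1)\,d\chi$ vanishes at $t=t_1$. So the point is singular.

Homogenize the cubic, replacing $(1,\nu,h_2)$ by a vector $z$ of a three-dimensional space. The $z$-components of the three singular points form a basis of this space, because the linear forms $(h_0,h_1,h_2)$ take on them the three conjugates of $h_2\cdot(\varphi^2,\varphi,1)$. The coordinates $z_1,z_2,z_3$ in this basis are the conjugates of an element of $k'$, which we again call $z$.

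After subtracting $k$-linear forms in $z$ from $g_0$ and $g_1$, we may assume that $g_0=g_1=0$ at the singular points. The cubic then has degree at most $1$ in each $z_i$, and it has no term free of $z$. So it reads
$$\Tr\big(q\,z\big)+\Tr\big(l\,\Nm(z)/z\big)+\epsilon\,\Nm(z)=0.$$
Here $\epsilon\in k$, $l$ is a linear form in $g_0,g_1$ over $k'$, and $q$ is a nonzero multiple of $(\varphi g_0+\lambda g_1)^2$. Set $g_0=1$ and $z'=1/z$. The equation becomes
$$\Tr\big(q\,\Nm(z')/z'\big)+\Tr\big(l\,z'\big)+\epsilon=0,$$
which is a quadric surface over $k(g_1)$. Its conic at infinity, $q_1z'_2z'_3+q_2z'_3z'_1+q_3z'_1z'_2=0$, is smooth and has a point of degree $3$. So it has a rational point, which is a smooth point of the projective quadric. The quadric is therefore rational over $k(g_1)=\Q(c,g_1)$. \hfill$\square$

\medskip

We can now prove Theorem 1. By Propositions 1 b) and 3, $K_1^\Gamma$ is the function field of a form of the $T$-line over the field
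$$\Q(Z)^{\Aff\times\la\tau\ra}=\Q(Z\times\PP^1)^O.$$
There is a $\Gamma$-invariant form $h$ on $W$, of odd degree, defined over $\Q$ and not zero on $\mathcal Q$. To see this, choose a point of $\mathcal Q$ with trivial stabilizer, take a form of large odd degree vanishing at all the points of its orbit but one, and average.

The hypersurface $h=0$ is $\Gamma$-stable and the map $[u]$ is $\Aff$-invariant. So the divisor of Proposition 1 c) is defined over the base field. A curve of genus $0$ with a divisor of odd degree is a projective line. Thus $K_1^\Gamma$ is purely transcendental over $\Q(Z\times\PP^1)^O$, and hence over $\Q$ by Proposition 4. By Theorem $1'$, so is $K^\Gamma=K_1^\Gamma(t_1,t_2)$.

For $K_0$, consider two conics over $\Q(Z)^O$. The first, $\mathcal T$, has function field $K_0^\Gamma$. The second, $\mathcal X$, has function field $\Q(Z\times\PP^1)^O$. The function field of $\mathcal T\times\mathcal X$ is $K_1^\Gamma$, and we have just seen that $\mathcal T$ splits over the function field of $\mathcal X$. By Section 2, $K_1$ is the function field of the projectivized $\Gamma$-vector bundle $\PP(\Pi)$ over $(\PP^1)^7/\PGL_2$. So by the no-name lemma, $\mathcal X$ splits over the function field of $\mathcal T$. By Witt's theorem, two conics each of which splits over the function field of the other are isomorphic. Hence $K_0^\Gamma$ is purely transcendental too. \hfill$\square$

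\section{Proof of Theorem $2$}

By Theorems 1 and $1'$ and the no-name lemma, $\Q(V)^\Gamma=\Q(\PP(V))^\Gamma(t)$ is purely transcendental. So some dense open subset $V^0$ of $V$ is a $\Gamma$-torsor over an open subset $U$ of $\AA^6$.

By Hilbert's Theorem 90, the twist of $V$ by $M_i$ is a vector space over $k$, so the twist of $V^0$ has a $k$-point. In other words, $M_i$ is the fibre of $V^0$ at some point $z_i\in U(k)$. We may assume $n\geq1$. Choose a polynomial map $\psi_0:\AA^1\to\AA^6$ with $\psi_0(t_i)=z_i$, and for $z\in\AA^6$ put
$$\psi_z(T)=\psi_0(T)+z\prod_i(T-t_i).$$
The inverse image of $V^0$ under $\psi_z$ has the required fibres. It remains to make it geometrically connected.

The map $(z,T)\mapsto(\psi_z(T),T)$ is birational. So for generic $z$, the inverse image is a smooth connected curve over $\bar k(z)$. It has a $\bar k(z)$-point above $t_1$, and is therefore geometrically connected. By the Bertini-Noether theorem, this remains true for all $z$ in a dense open subset of $\AA^6$, and this subset has a $k$-point. \hfill$\square$

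\section{Noether's problem for $\PGL_2(7)$}

We have just seen that $\Q(V)^\Gamma$ is purely transcendental. As $V$ is a faithful direct summand of the regular representation, the no-name lemma gives Theorem 3 a).

For b) we use a theorem of Kemper and Mattig [6]. Suppose that a finite group acts faithfully on a stable subfield of the function field of a permutation representation, and that the invariants of this subfield are purely transcendental of degree $d$. Then a monic separable polynomial over the invariants, with this subfield as splitting field, is a generic polynomial with $d$ parameters.

We apply this to $K_0\subset\Q(\PP(V))\subset\Q((z_g)_{g\in\Gamma})$, with $d=4$. For the polynomial we take the minimal polynomial of a primitive element of the field fixed by a subgroup of index $8$ of $\Gamma$. \hfill$\square$

\section{Other representations}

It remains to prove Theorem 3 c). The commutant of $G$ in $V$ is $\Q(\sqrt{-7})$, and $\Gamma$ normalizes it. Let $\mathcal P$ be the variety of $\Q(\sqrt{-7})$-lines in $V$. It has dimension $4$, and $\Gamma$ acts faithfully on it. Since $V$ is $\Gamma$-birational to a vector bundle of rank $2$ over $\mathcal P$, the variety $\mathcal P/\Gamma\times\AA^2$ is rational. Every twist of $\mathcal P$ by a $\Gamma$-torsor is the Weil restriction of $\PP^2$ from a quadratic \'etale algebra, and so is rational.

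Let $\mathcal M$ be a faithful $\Gamma$-variety of dimension $d\geq2$, all of whose twists are rational. The generic fibres of the two projections of $(\mathcal M\times\mathcal P)/\Gamma$ are twists of $\mathcal P$ and of $\mathcal M$. Hence $\mathcal M/\Gamma\times\AA^4$ is birational to $\mathcal P/\Gamma\times\AA^d$, which is rational.

For the action on $14$ letters, take $\mathcal M=\PP^5\times\PP^5$, the product of the projectivized hyperplanes of sum zero in $\Q^A$ and $\Q^B$. Its twists are Weil restrictions of $\PP^5$. By the no-name lemma, $\AA^{14}/\Gamma$ is birational to $\mathcal M/\Gamma\times\AA^4$, so it is rational.

For the action on $8$ letters, take $\mathcal M=\PP^6$, the projectivized hyperplane of sum zero in $\Q^8$. Then $\AA^8/\Gamma$ is birational to $\mathcal M/\Gamma\times\AA^2$, so its product with $\AA^2$ is rational. \hfill$\square$

\bigskip

{\sc References.-}

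[1] S. Beckmann, Is every extension of $\Q$ the specialization of a branched covering?, J. Algebra 164 (1994), 430-451.

[2] E. Black, Deformations of dihedral $2$-group extensions of fields, Trans. Amer. Math. Soc. 351 (1999), 3229-3241.

[3] M. Bolognesi, C. Ciliberto and A. Verra, On linear sections of Grassmannians, arXiv:2610.11925.

[4] D. Coray and M. Tsfasman, Arithmetic on singular Del Pezzo surfaces, Proc. London Math. Soc. (3) 57 (1988), 25-87.

[5] M.-C. Kang and B. Wang, Rational invariants for subgroups of $S_5$ and $S_7$, J. Algebra 413 (2014), 345-363.

[6] G. Kemper and E. Mattig, Generic polynomials with few parameters, J. Symbolic Comput. 30 (2000), 843-857.

[7] G. Malle, Multi-parameter polynomials with given Galois group, J. Symbolic Comput. 30 (2000), 717-731.

[8] J.-F. Mestre, Correspondances compatibles avec une relation binaire, rel\`evement d'extensions de groupe de Galois $\L_3(2)$ et probl\`eme de Noether pour $\L_3(2)$, arXiv:math/0402187.

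[9] D. Saltman, Generic Galois extensions and problems in field theory, Adv. Math. 43 (1982), 250-283.

[10] F. Scavia, Y. Tschinkel and Z. Zhang, Noether's problem for alternating groups, arXiv:2612.15264.

[11] B. Wang and J. Zhou, Rationality problem for transitive subgroups of $S_8$, arXiv:1402.1675.

\end{document}
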